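\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\hof}{hof}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Eigenvalue Bounds for the Hadwiger Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h(G)$ be the order of the largest complete minor of a graph $G$. Hadwiger's conjecture $h(G)\ge\chi(G)$ was recently disproved, as was its fractional version. We prove that the eigenvalue bounds of Hoffman and of Ando and Lin for $\chi(G)$ are nevertheless lower bounds for $h(G)$ whenever they exceed an absolute constant. This removes a factor of $2$ from what was known, and it is best possible. We also prove that
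\[\chi(G)\le h(G)+C|\lam_{\min}(G)|^C\,h(G)^{2/3}\]
for an absolute constant $C$, so Hadwiger's conjecture holds asymptotically for graphs without large negative eigenvalues. The proofs rest on a description of the graphs whose adjacency matrix is close to a positive semidefinite matrix in every row.
\end{abstract}

\section{Introduction}

The \emph{Hadwiger number} $h(G)$ of a graph $G$ is the largest $t$ such that $K_t$ is a minor of $G$. Hadwiger \cite{Had} conjectured in 1943 that $h(G)\ge \chi(G)$, and this is known when $\chi(G)\le 6$ \cite{RST}. In general one has $\chi(G)=O(h(G))$ \cite{OAIlin}, and Reed and Seymour \cite{RS} proved that the fractional chromatic number satisfies $\chi_f(G)\le 2h(G)$. The conjecture itself was recently disproved \cite{OAI}, by graphs which even have $\chi_f(G)>h(G)$.

This leaves the problem of deciding which consequences of the conjecture are true, and in particular which of the standard lower bounds for $\chi(G)$ are lower bounds for $h(G)$. We study this for two bounds involving the eigenvalues of the adjacency matrix. Let $\lam_{\max}(G)$ and $\lam_{\min}(G)$ be the extreme eigenvalues, and let $s^+(G)$ and $s^-(G)$ be the sums of the squares of the positive and of the negative eigenvalues. For a graph with at least one edge, put
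\[
\hof(G)=1+\frac{\lam_{\max}(G)}{|\lam_{\min}(G)|},\qquad
\sq(G)=1+\max\left\{\frac{s^+(G)}{s^-(G)},\frac{s^-(G)}{s^+(G)}\right\}.
\]
Hoffman \cite{Hof70} proved that $\chi(G)\ge \hof(G)$. The inequality $\chi(G)\ge\sq(G)$ was conjectured by Wocjan and Elphick \cite{WE} and proved by Ando and Lin \cite{AL}. Both quantities are at most the vector chromatic number \cite{Bilu,CSZ}, and hence at most $\chi_f(G)$. The theorem of Reed and Seymour therefore gives the following, which as far as we know is the best earlier result.

\begin{theorem}[\cite{Bilu,CSZ,RS}]\label{thm:old}
Every graph $G$ with an edge satisfies $h(G)\ge \frac12\hof(G)$ and $h(G)\ge\frac12\sq(G)$.
\end{theorem}

By the counterexamples of \cite{OAI}, an argument that passes through $\chi_f(G)$ cannot remove the factor $\frac12$. We show that it can be removed from both inequalities for all large values of the bounds. For the Hoffman bound there is room to spare.

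\begin{theorem}\label{thm:hof}
For every $\eps>0$ there is a $t_0$ such that every connected non-complete graph $G$ with $\hof(G)\ge t_0$ satisfies
\[h(G)\ge\left(\tfrac32-\eps\right)\hof(G).\]
In particular, $h(G)\ge \hof(G)$ for every graph $G$ for which $\hof(G)$ is sufficiently large.
\end{theorem}

Thus Hadwiger's conjecture holds for the graphs of large chromatic number which attain the Hoffman bound.

\begin{theorem}\label{thm:sq}
There is an integer $t_0$ such that for every integer $t\ge t_0$, every graph $G$ with $m$ edges and no $K_{t+1}$ minor satisfies
\[\min\{s^+(G),s^-(G)\}\ge \frac{2m}{t}.\]
In particular, $h(G)\ge\sq(G)$ for every graph $G$ with $\sq(G)>t_0$.
\end{theorem}

Neither theorem restricts the number of vertices or the degrees of $G$. We do not compute the thresholds $t_0$, and we do not obtain the inequalities when $\hof(G)$ or $\sq(G)$ lies between $6$ and $t_0$.

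The same method bounds the chromatic number itself.

\begin{theorem}\label{thm:chi}
There is an absolute constant $C$ such that every graph $G$ with an edge satisfies
\[\chi(G)\le h(G)+C|\lam_{\min}(G)|^C\,h(G)^{2/3}.\]
\end{theorem}

It follows that there is an absolute constant $c>0$ such that graphs with $|\lam_{\min}(G)|\le\chi(G)^c$ satisfy $h(G)\ge(1-o(1))\chi(G)$ as $\chi(G)\to\infty$. This applies, for example, to line graphs of linear hypergraphs with edges of size at most $r\le\chi(G)^c$, since these have $\lam_{\min}\ge -r$.

\subsection{Tightness and comparison of the bounds}\label{sec:tight}

Complete graphs have $h=\hof=\sq$, so the final inequalities of Theorems~\ref{thm:hof} and~\ref{thm:sq} cannot be improved.

The constant $\frac32$ is also best possible. The complete $r$-partite graph $K_{2,\ldots,2}$ has extreme eigenvalues $2r-2$ and $-2$, so its Hoffman bound is $r$. A complete minor of this graph has at most $r$ branch sets of size one, so its Hadwiger number is at most $3r/2$.

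No such constant is available in Theorem~\ref{thm:sq}. Let $G$ be $K_t$ with a pendant vertex attached, so that $h(G)=t$. Since $s^+(G)\ge(t-1)^2$ and $s^+(G)+s^-(G)=t(t-1)+2$, we have $s^-(G)\le t+1$ and $\sq(G)>t-2$.

Finally, some error term is necessary in Theorem~\ref{thm:chi}, even when $\lam_{\min}$ is bounded and $\chi$ is arbitrarily large. Fix a graph $F$ with $\chi(F)>h(F)$, and let $G$ be the join of $F$ and $K_N$. Then $\chi(G)=\chi(F)+N$ and $h(G)=h(F)+N$, so $\chi(G)>h(G)$. The complement of $G$ has maximum degree less than $|V(F)|$, and so $\lam_{\min}(G)\ge-|V(F)|$ for every $N$.

\subsection{Organization and notation}

Section~\ref{sec:main} states a covering lemma and derives the three theorems from it. The lemma is proved in Section~\ref{sec:lemma}, and Section~\ref{sec:open} lists the questions that remain.

\textbf{Notation.} Graphs are finite and simple. We write $A$ for the adjacency matrix of $G$, $d_v$ for the degree of $v$, $\Delta$ for the maximum degree and $\omega$ for the clique number. The indicator vector of a set $S$ is $\one_S$, and $M[S]$ is the principal submatrix of $M$ indexed by $S$. For real symmetric matrices, $\ip{M}{N}=\tr(MN)$ and $\norm{M}^2=\ip MM$. We abbreviate positive semidefinite to PSD.

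A graph is \emph{$\delta$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $\delta$. Such a graph can be oriented with all out-degrees at most $\delta$. For $\delta,\Delta>0$, summing $2x_ux_v\le\sqrt{\Delta/\delta}\,x_u^2+\sqrt{\delta/\Delta}\,x_v^2$ over the arcs $u\to v$ gives the standard bound
\begin{equation}\label{eq:radius}
\lam_{\max}\le 2\sqrt{\delta\Delta}.
\end{equation}

\section{Covers by near-cliques: proof of main results}\label{sec:main}

We first outline the argument. A graph with no large complete minor is sparse. If it also has a large value of $\hof$, then $|\lam_{\min}|$ turns out to be small. Similarly, in a minimal counterexample to Theorem~\ref{thm:sq}, every row of the negative part of $A$ is small. Both situations are instances of the following definition.

\begin{defn}
An \emph{$L$-correction} of a graph $G$ is a real symmetric matrix $Y$ such that $A+Y$ is PSD and every row of $Y$ has Euclidean norm at most $L$.
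\end{defn}

For example, $|\lam_{\min}(G)|I$ is an $L$-correction whenever $L\ge|\lam_{\min}(G)|$. Our main lemma says that a graph with an $L$-correction looks like the line graph of a hypergraph with small edges. Given a family $\cQ$ of vertex sets, let $k_{uv}$ be the number of members of $\cQ$ containing both $u$ and $v$, and let $k_v=k_{vv}$.

\begin{lemma}\label{lem:main}
There are absolute constants $L_0$ and $a$ with the following property. If $L\ge L_0$ is an integer and $Y$ is an $L$-correction of $G$, then there is a family $\cQ$ of non-empty subsets of $V(G)$ such that:
\begin{enumerate}[(a)]
\item $k_v\le 2L$ for every vertex $v$;
\item for each $Q\in\cQ$ the complement of $G[Q]$ has maximum degree less than $L^6$, and distinct members of $\cQ$ share fewer than $L^6$ vertices;
\item every vertex $v$ has at most $L^a$ neighbors $u$ with $k_{uv}=0$; and
\item there are real vectors $r_v$, for $v\in V(G)$, such that for all vertices $u,v$, possibly equal,
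\[\bigl|\ip{r_u}{r_v}-(A_{uv}+Y_{uv}-k_{uv})\bigr|\le L^{-15}.\]
\end{enumerate}
\end{lemma}

We take Lemma~\ref{lem:main} for granted in this section. We also need two known results on minors. The first is due to Kostochka and to Thomason, and the second to DeVos, Dvo\v r\'ak, Fox, McDonald, Mohar and Scheide.

\begin{theorem}[\cite{Kos,Tho}]\label{thm:KT}
There is an absolute constant $\kappa$ such that for $t\ge2$, every graph $G$ with $h(G)\le t$ is $\kappa t\sqrt{\log t}$-degenerate.
\end{theorem}

\begin{theorem}[\cite{DeVos}]\label{thm:line}
There is an absolute constant $c>0$ such that the line graph of every simple graph of average degree $d$ has Hadwiger number at least $cd^{3/2}$.
\end{theorem}

Minors inside a single member of $\cQ$ are easy to find.

\begin{lemma}\label{lem:dense}
Let $D$ be a positive integer and let $F$ be a graph on $q$ vertices whose complement has maximum degree less than $D$. Then $h(F)\ge (q+\omega(F)-D^2)/2$.
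\end{lemma}

\begin{proof}
Take the vertices of a maximum clique as branch sets. A ball of radius two in the complement has at most $D^2$ vertices. So while more than $D^2$ vertices are unused, two of them are at distance at least three in the complement. These two are adjacent in $F$, and every other vertex is adjacent to at least one of them, so we may add the pair as a branch set. This gives at least $(q-\omega(F)-D^2)/2$ pairs.
\end{proof}

Next we show that the members of $\cQ$ cannot overlap much without creating a large minor.

\begin{lemma}\label{lem:order}
There is an absolute constant $b$ with the following property. Let $L\ge L_0$ be an integer, let $G$ have an $L$-correction, and put $h=h(G)$. Then $\Delta\le L^bh$, and $V(G)$ has a partition $V_1,\ldots,V_N$ such that for each $i$,
\begin{enumerate}[(i)]
\item the complement of $G[V_i]$ has maximum degree less than $L^6$, and
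\item every vertex of $V_i$ has at most $L^bh^{2/3}$ neighbors in $V_1\cup\cdots\cup V_{i-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cQ$ be given by Lemma~\ref{lem:main}. By Lemma~\ref{lem:dense} its members have at most $2h+L^{12}$ vertices, so $\Delta\le 2L(2h+L^{12})+L^a$.

Let $\cQ'\subseteq\cQ$ be non-empty, and let $T$ be the set of vertices lying in at least two members of $\cQ'$. Assign to each $v\in T$ a pair of members of $\cQ'$ containing it. Say that two vertices of $T$ \emph{clash} if they are assigned the same pair, or if they are non-adjacent and lie in a common member of $\cQ'$. By (a) and (b), each vertex clashes with fewer than $3L^7$ others. Hence there is a set $T'\subseteq T$ with no clashes and $|T'|\ge|T|/(3L^7)$.

The pairs assigned to $T'$ are the edges of a simple graph with vertex set $\cQ'$, and its line graph is a subgraph of $G$. Theorem~\ref{thm:line} gives $|T'|=O(h^{2/3}|\cQ'|)$. Since $\sum_{Q\in\cQ'}|Q\cap T|\le 2L|T|$, some $Q\in\cQ'$ has only $O(L^8h^{2/3})$ vertices that lie in other members of $\cQ'$.

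By repeatedly removing such a member, we can list $\cQ$ as $Q_1,Q_2,\ldots$ so that each $Q_i$ has $O(L^8h^{2/3})$ vertices in $Q_1\cup\cdots\cup Q_{i-1}$. Put $V_i=Q_i\setminus(Q_1\cup\cdots\cup Q_{i-1})$, and append each uncovered vertex as a part of its own. Then (i) holds, and an uncovered vertex has degree at most $L^a$.

Now let $v\in V_i\subseteq Q_i$, and let $u$ be a neighbor of $v$ in an earlier part. At most $L^a$ such $u$ have $k_{uv}=0$. Otherwise $u,v\in Q_\ell$ for some $\ell$. Necessarily $\ell\ge i$, so $u\in Q_\ell\cap(Q_1\cup\cdots\cup Q_{\ell-1})$. There are at most $2L$ choices for $\ell$, and so at most $L^a+O(L^9h^{2/3})$ choices for $u$ in total. The lemma follows on taking $b$ large enough.
\end{proof}

This already gives the bound on the chromatic number.

\begin{proof}[Proof of Theorem~\ref{thm:chi}]
Put $h=h(G)$ and apply Lemma~\ref{lem:order} with $L=\lceil\max\{L_0,|\lam_{\min}(G)|\}\rceil$. Since $G$ has an edge, $|\lam_{\min}(G)|\ge1$ and $L=O(|\lam_{\min}(G)|)$.

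Take a maximal matching in the complement of $G[V_i]$. The unmatched vertices form a clique of $G$. So $V_i$ splits into independent sets of size one or two, and by Lemma~\ref{lem:dense} their number is at most
\[\tfrac12\bigl(|V_i|+\omega(G[V_i])\bigr)\le h+\tfrac12L^{12}.\]
Color the parts in order, giving distinct colors to the independent sets within each part. Each of these sets has at most $2L^bh^{2/3}$ neighbors in earlier parts, so a greedy choice uses at most $h+\frac12L^{12}+2L^bh^{2/3}$ colors.
\end{proof}

We turn to the Hoffman bound.

\begin{proof}[Proof of Theorem~\ref{thm:hof}]
The second assertion follows from the first by passing to a component with largest eigenvalue $\lam_{\max}(G)$. The Hoffman bound of this component is at least $\hof(G)$, and it equals its Hadwiger number if the component is complete.

So let $G$ be connected and non-complete. Put $t=\hof(G)$ and $\lam=|\lam_{\min}(G)|\ge1$, so that $\lam_{\max}=\lam(t-1)$. Asymptotic notation refers to $t\to\infty$ and is uniform in $G$. We may assume that $h(G)\le2t$. Then $G$ is $\delta$-degenerate with $\delta=O(t\sqrt{\log t})$.

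\begin{claim}\label{cl:small}
If $t$ is large, then $\lam\le(\log t)^4$.
\end{claim}

\begin{proof}
Suppose not. Let $x$ be the positive unit eigenvector for $\lam_{\max}$, and put $B=\sqrt\lam$ and $p=\lceil\log_B\lam_{\max}\rceil+1$. Then $p\le 4+2\log t/\log\lam\le\log t$. Partition $V(G)$ into $p$ classes according to the residue of $\lfloor\log_Bx_v\rfloor$ modulo $p$. If $uv$ is an edge, then $x_v\le\lam_{\max}x_u$ and $x_u\le\lam_{\max}x_v$, so the two floors differ by at most $p-1$. Hence the ends of an edge inside a class have equal floors, and their entries differ by a factor less than $B$. Orienting $G$ with out-degrees at most $\delta$, we see that the sum of $x_ux_v$ over the edges inside classes is at most $B\delta\sum_ux_u^2=B\delta$.

Let $x^{(i)}$ agree with $x$ on the $i$th class and vanish elsewhere. Since $A+\lam I$ is PSD, its quadratic form is convex, and so
\[\lam t=x^T(A+\lam I)x\le p\sum_{i=1}^p (x^{(i)})^T(A+\lam I)x^{(i)}\le p(\lam+2B\delta).\]
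Thus $t\le p(1+2\delta/\sqrt\lam)=O(t/\sqrt{\log t})$, a contradiction.
\end{proof}

Apply Lemma~\ref{lem:order} with $L=\lceil(\log t)^4\rceil$, and put $D=L^6=t^{o(1)}$. The edges between different parts form a $t^{2/3+o(1)}$-degenerate graph of maximum degree at most $t^{1+o(1)}$. By \eqref{eq:radius} its largest eigenvalue is $o(t)$. Hence some part $W$ has size
\begin{equation}\label{eq:q}
q\ge\lam_{\max}-o(t)\ge(1-o(1))\lam t.
\end{equation}
Let $H$ be the complement of $G[W]$. It has maximum degree less than $D$.

\begin{claim}\label{cl:local}
If $S\subseteq W$ has $1\le|S|\le\sqrt t$ and $H[S]$ has average degree $d$, then $\lam\ge1+(1-o(1))d$.
\end{claim}

\begin{proof}
Delete $S$ and its neighbors from $H$, and greedily choose an independent set $K$ in what remains. Then $|K|\ge(q-D\sqrt t)/D$, so $|S|=o(|K|)$. The vector $z=\one_S-\frac{|S|}{|K|}\one_K$ has sum zero, and the only non-adjacent pairs of $G[S\cup K]$ are the edges of $H[S]$. Hence $z^TAz=-\norm z^2-d|S|$, while $\norm z^2=(1+o(1))|S|$.
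\end{proof}

There are three cases. If $H$ has a cycle, then it has a cycle on at most $\sqrt t$ vertices or a path on $\lfloor\sqrt t\rfloor$ vertices. Claim~\ref{cl:local} gives $\lam\ge3-o(1)$, so by Lemma~\ref{lem:dense} and \eqref{eq:q},
\[h(G)\ge\tfrac12q-o(t)\ge\left(\tfrac32-o(1)\right)t.\]

If $H$ is a forest with at least one edge, then Claim~\ref{cl:local} gives $\lam\ge2-o(1)$. Also $\omega(G[W])\ge q/2$, so
\[h(G)\ge\tfrac34q-o(t)\ge\left(\tfrac32-o(1)\right)t.\]

Finally, suppose that $H$ has no edges. Then $h(G)\ge q$, and it is enough to show that $\lam\ge\frac32$. Extend $W$ to a maximal clique $K$. As $G$ is connected and not complete, some vertex $v\notin K$ has a neighbor in $K$. Let $S$ and $S'$ be the sets of neighbors and non-neighbors of $v$ in $K$. Both are non-empty. The vector $w=\one_S/|S|-\one_{S'}/|S'|$ satisfies $w^TAw=-\norm w^2$, $(Aw)_v=1$ and $\norm w^2\le1+1/(q-1)\le\frac54$. The Rayleigh quotient of $w-\frac12\one_{\{v\}}$ now shows that
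\[\lam\ge\frac{\norm w^2+1}{\norm w^2+1/4}\ge\frac32.\qedhere\]
\end{proof}

Theorem~\ref{thm:sq} needs more care, since it has many nearly extremal graphs. Use the spectral decomposition to write $A=A_+-A_-$, where $A_+$ and $A_-$ are PSD and $A_+A_-=0$. Then $\norm{A_\pm}^2=s^\pm(G)$. The next lemma is known and underlies the superadditivity of $s^\pm$; see \cite{AKMP,Zhang}.

\begin{lemma}\label{lem:sub}
For every $U\subseteq V(G)$ we have $\norm{A_\pm[U]}^2\ge s^\pm(G[U])$.
\end{lemma}

\begin{proof}
Let $N$ be the negative part of $A[U]$. PSD matrices have non-negative inner product, so
\[\norm N^2=-\ip{A[U]}{N}\le\ip{A_-[U]}{N}\le\norm{A_-[U]}\,\norm N.\]
The argument for the other sign is the same.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sq}]
Since $s^++s^-=2m$, we have $\sq(G)=2m/\min\{s^+,s^-\}$. So the second assertion follows from the first with $t=\max\{h(G),t_0\}$.

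Fix a large integer $t$, and let $G$ be a counterexample to the first assertion with the fewest vertices. It is $\delta$-degenerate for $\delta=\kappa t\sqrt{\log t}$. Choose $Y\in\{A_+,A_-\}$ with $\norm Y^2<2m/t$, and let $X$ be the other matrix. Let $e_v=(Y^2)_{vv}$ be the squared norm of row $v$ of $Y$. By Lemma~\ref{lem:sub} and minimality, $\norm Y^2\ge e_v+2(m-d_v)/t$, so
\begin{equation}\label{eq:row}
e_v<2d_v/t\quad\text{for every vertex }v.
\end{equation}
In particular, $G$ has no isolated vertices. The following claim uses spectral moments at a vertex of maximum degree, as in work of Akbari, Hu and Liu \cite{AHL}.

\begin{claim}\label{cl:delta}
We have $Y=A_-$ and $\Delta=O(t\log t)$.
\end{claim}

\begin{proof}
Let $d_v=\Delta$. Then $(X^2)_{vv}=\Delta-e_v\ge\Delta/2$ and $X_{vv}=Y_{vv}\le\sqrt{e_v}$. By Cauchy--Schwarz,
\[\Delta^2/4\le X_{vv}(X^3)_{vv}\le\sqrt{e_v}\,(X^3)_{vv}.\]
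On the other hand, $(Y^3)_{vv}\le\lam_{\max}(G)e_v$, so \eqref{eq:radius} and \eqref{eq:row} give
\[\sqrt{e_v}\,(Y^3)_{vv}\le2\sqrt{\delta\Delta}\,(2\Delta/t)^{3/2}\le\Delta^2/8.\]
Hence $\sqrt{e_v}\,(X^3-Y^3)_{vv}\ge\Delta^2/8$. Now $A^3=A_+^3-A_-^3$, and $(A^3)_{vv}$ is twice the number of edges in the neighborhood of $v$, so $0\le(A^3)_{vv}\le2\delta\Delta$. It follows that $Y=A_-$ and that $\Delta^2/8\le2\delta\Delta\sqrt{2\Delta/t}$. Thus $\Delta\le512\delta^2/t$.
\end{proof}

By \eqref{eq:row} we now have $e_v=O(\log t)$ for all $v$. As $A+Y=X$ is PSD, $Y$ is an $L$-correction for $L=\lceil\log t\rceil$. Take $\cQ$ and the vectors $r_v$ from Lemma~\ref{lem:main}, and put $D=L^6$ and $\eps=L^{-15}$.

Every vertex has $k_v\ge1$. Otherwise $d_v\le L^a$, so $e_v<2L^a/t$, and any neighbor $u$ of $v$ would give
\[1-\sqrt{e_v}\le X_{uv}\le\sqrt{X_{uu}X_{vv}}\le L^{1/2}e_v^{1/4},\]
which is false for large $t$.

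For $u\ne v$ let $j_{uv}=|A_{uv}-k_{uv}|$, and call the pair $uv$ a \emph{defect} if $j_{uv}\ge1$. Define
\[\rho_v=Y_{vv}-k_v+\eps,\qquad g_v=2k_v\rho_v+\sum_{u\ne v}Y_{uv}^2.\]
By (d) we have $\rho_v\ge\norm{r_v}^2\ge0$, so $g_v\ge 0$. From $Y_{vv}^2\ge k_v^2+2k_v(Y_{vv}-k_v)$ and (a) we get
\begin{equation}\label{eq:ev}
e_v\ge k_v^2+g_v-4L\eps.
\end{equation}
If $uv$ is a defect, then (d) also gives $\rho_u+\rho_v\ge2|\ip{r_u}{r_v}|\ge2(j_{uv}-|Y_{uv}|-\eps)$. Therefore
\begin{equation}\label{eq:defect}
2\rho_u+2\rho_v+\frac{2Y_{uv}^2}{j_{uv}}\ge2j_{uv}+\frac{2(j_{uv}-|Y_{uv}|)^2}{j_{uv}}-4\eps\ge2(1-2\eps).
\end{equation}

For $Q\in\cQ$, let $H_Q$ be the complement of $G[Q]$. Its vertex cover number is $\tau_Q=|Q|-\omega(G[Q])$, and we put $\tau=\sum_Q\tau_Q$. We single out three sets of vertices:
\begin{itemize}
\item $T_1$, the union of a maximal collection of pairwise disjoint defects;
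\item $T_2$, the set of vertices with $k_v\ge2$;
\item $T_3$, the set of vertices lying in an edge of some $H_Q$.
\end{itemize}
Let $T=T_1\cup T_2\cup T_3$ and $g=\sum_{v\in T}g_v$. By (b) we have $|T_3|\le D\tau$.

The sets $Q\setminus T$ are pairwise disjoint cliques, and $s^-(K_p)=p-1$ for $p\ge1$. Count the entries of $Y$ that lie in the blocks $Y[Q\setminus T]$ or in the rows indexed by $T$. By Lemma~\ref{lem:sub} and \eqref{eq:ev},
\begin{align}
\norm Y^2&\ge\sum_Q(|Q\setminus T|-1)+\sum_{v\in T}e_v=\sum_Q(|Q|-1)+\sum_{v\in T}(e_v-k_v)\nonumber\\
&\ge\sum_Q(|Q|-1)+2|T_2|+g-4L\eps\bigl(|T_1|+|T_2|+D\tau\bigr).\label{eq:supply}
\end{align}

\begin{claim}\label{cl:gain}
We have $g\ge(1-2\eps)\left(\left(1+\frac1{2D}\right)\tau+\frac1{4D}|T_1|\right)$.
\end{claim}

\begin{proof}
Summing \eqref{eq:defect} over the disjoint defects that define $T_1$, and using $k_v\ge1$, gives
\begin{equation}\label{eq:g1}
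g\ge(1-2\eps)|T_1|.
\end{equation}

Next let $w^Q$ be a maximum fractional matching of $H_Q$, of total weight $\nu_Q$. We compare $\nu_Q$ with $\tau_Q$ by the rounding argument of Hochbaum \cite{Hoc}. By linear programming duality and half-integrality \cite{NT}, $H_Q$ has a fractional vertex cover of weight $\nu_Q$ with values in $\{0,\frac12,1\}$. Let $U_1$ and $U_{1/2}$ be the sets on which it equals $1$ and $\frac12$. Since $H_Q$ is $D$-colorable, $U_{1/2}$ contains an independent set of $H_Q$ of size at least $|U_{1/2}|/D$. Removing it from $U_1\cup U_{1/2}$ leaves a vertex cover. Thus $\tau_Q\le|U_1|+(1-1/D)|U_{1/2}|\le2(1-1/D)\nu_Q$, and so $2\nu_Q\ge(1+1/D)\tau_Q$.

Each edge $uv$ of $H_Q$ is a defect with $j_{uv}=k_{uv}$ and both ends in $T$. Multiply \eqref{eq:defect} by $w^Q_{uv}$, and sum over all $Q$ and all edges of $H_Q$. On the left, the total coefficient of $\rho_v$ is at most $2k_v$. The total coefficient of $Y_{uv}^2$, for an unordered pair $uv$, is at most $2$. So the left side is at most $g$, and
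\begin{equation}\label{eq:g2}
g\ge(1-2\eps)(1+1/D)\tau.
\end{equation}
The claim follows by adding $\frac1{4D}$ times \eqref{eq:g1} to $1-\frac1{4D}$ times \eqref{eq:g2}.
\end{proof}

\begin{claim}\label{cl:demand}
With $\eta=3D^2/\sqrt t$, we have
\[\frac{2m}t\le\sum_Q(|Q|-1)+(1+\eta)\tau+\frac{2L^a}t|T_1|.\]
\end{claim}

\begin{proof}
An edge $uv$ with $k_{uv}=0$ is a defect, so it meets $T_1$. By (c) there are at most $L^a|T_1|$ such edges. Hence $2m\le\sum_Q|Q|(|Q|-1)+2L^a|T_1|$, and it suffices to show that for each $Q\in\cQ$, with $q=|Q|$,
\[\frac{(q-1)(q-t)}t\le(1+\eta)\tau_Q.\]
We may assume that $q>t$. Since $\omega(G)\le t$ we have $q-t\le\tau_Q$, which gives the inequality when $\tau_Q\le\sqrt t$. If $\tau_Q>\sqrt t$, we use Lemma~\ref{lem:dense} instead. It gives $q\le2t+D^2$ and $q-t\le(\tau_Q+D^2)/2$, so the left side is at most
\[\left(1+\frac{D^2}{2t}\right)\left(1+\frac{D^2}{\sqrt t}\right)\tau_Q\le(1+\eta)\tau_Q.\qedhere\]
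\end{proof}

Combining \eqref{eq:supply} with Claims~\ref{cl:gain} and~\ref{cl:demand}, we obtain
\begin{align*}
\norm Y^2-\frac{2m}t\ge{}&(2-4L\eps)|T_2|+\left(\frac{1-2\eps}{4D}-4L\eps-\frac{2L^a}t\right)|T_1|\\
&+\left((1-2\eps)\Bigl(1+\frac1{2D}\Bigr)-1-\eta-4LD\eps\right)\tau.
\end{align*}
Here $1/D=L^{-6}$, whereas $\eps$, $L\eps$, $LD\eps$, $\eta$ and $L^a/t$ are all $O(L^{-8})$. So all three coefficients are positive for large $t$. This contradicts $\norm Y^2<2m/t$.
\end{proof}

\section{Proof of Lemma~\ref{lem:main}}\label{sec:lemma}

The members of $\cQ$ will be obtained by extending large cliques to all vertices that are almost complete to them. For graphs with a fixed smallest eigenvalue, this idea goes back to Hoffman \cite{Hof77} and was developed by Kim, Koolen and Yang \cite{KKY}. We need a version that allows $Y$ to be non-diagonal and has bounds polynomial in $L$. The initial cliques come from the following special case of a theorem of Jin, Milojevi\'c, Tomon and Zhang, whose proof uses Schur products of the PSD parts of $A$.

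\begin{theorem}[\cite{JMTZ}]\label{thm:clique}
There are absolute constants $\gamma>0$ and $d_0$ such that every graph with average degree $d\ge d_0$ and $|\lam_{\min}|\le d^\gamma$ has a clique of size at least $\sqrt d$.
\end{theorem}

Throughout this section, $Y$ is an $L$-correction of $G$, where $L$ is an integer with $L\ge L_0:=\max\{100,d_0\}$. Choose vectors $\xi_v$ with Gram matrix $A+Y$, so that $\norm{\xi_v}^2=Y_{vv}\le L$. For non-empty $S,S'\subseteq V(G)$, put
\[\xi_S=\frac1{|S|}\sum_{v\in S}\xi_v,\qquad\den(S,S')=\frac{\one_S^TA\one_{S'}}{|S||S'|},\]
and write $\den(v,S)$ for $\den(\{v\},S)$. Applying Cauchy--Schwarz to the rows of $Y$ gives
\begin{equation}\label{eq:mean}
\bigl|\ip{\xi_S}{\xi_{S'}}-\den(S,S')\bigr|\le\frac{L}{\sqrt{\max\{|S|,|S'|\}}}.
\end{equation}
As a result, two large sets that are almost complete to each other look alike from every vertex.

\begin{lemma}\label{lem:alike}
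If $|S|,|S'|\ge L^6$ and $\den(S,S')\ge1-L^{-2}$, then $|\den(v,S)-\den(v,S')|<\frac13$ for every vertex $v$.
\end{lemma}

\begin{proof}
By \eqref{eq:mean} we have $\norm{\xi_S-\xi_{S'}}^2\le2(1+L^{-2})-2(1-2L^{-2})=6L^{-2}$. Using \eqref{eq:mean} again,
\[|\den(v,S)-\den(v,S')|\le|\ip{\xi_v}{\xi_S-\xi_{S'}}|+2L^{-2}\le\sqrt{6/L}+2L^{-2}<\tfrac13.\qedhere\]
\end{proof}

For a clique $K$ of size $L^8$, define $Q(K)=\{v:\den(v,K)>\frac12\}$. Such a set can be recovered from any large subset of it.

\begin{lemma}\label{lem:recover}
If $W\subseteq Q(K)$ and $|W|\ge L^6$, then $Q(K)=\{v:\den(v,W)>\frac12\}$.
\end{lemma}

\begin{proof}
Given a vertex $v$, split $K$ into the set $S$ of neighbors of $v$ and the remaining set $S'$. These sets are complete to each other, so by Lemma~\ref{lem:alike} one of them has fewer than $L^6$ vertices. Thus $\den(v,K)>1-L^{-2}$ if $v\in Q(K)$, and $\den(v,K)<L^{-2}$ otherwise. In particular $\den(W,K)\ge1-L^{-2}$. Lemma~\ref{lem:alike} now shows that $\den(v,W)$ is within $\frac13$ of $\den(v,K)$ for every $v$, which gives the result.
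\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $\cQ$ consist of the distinct sets $Q(K)$ that have at least $L^{40}$ vertices.

Let $Q\in\cQ$. By Lemma~\ref{lem:recover}, a vertex of $Q$ is non-adjacent to fewer than $L^6$ vertices of $Q$, counting itself, and a vertex outside $Q$ is adjacent to fewer than $L^6$ vertices of $Q$. By the same lemma, two members of $\cQ$ with $L^6$ common vertices are equal. This proves (b).

Put $\theta=2L^{-19}$. By these facts and \eqref{eq:mean}, $\ip{\xi_v}{\xi_Q}$ is within $L^{-34}+L^{-19}$ of $\one_Q(v)$. Averaging over $v\in Q'$ and using (b), we find that for all vertices $v$ and all $Q,Q'\in\cQ$,
\begin{equation}\label{eq:ortho}
\bigl|\ip{\xi_v}{\xi_Q}-\one_Q(v)\bigr|\le\theta,\qquad\bigl|\ip{\xi_{Q'}}{\xi_Q}-[Q=Q']\bigr|\le\theta,
\end{equation}
where $[Q=Q']$ is $1$ if $Q=Q'$ and $0$ otherwise.

To prove (a), suppose that $v$ lies in $2L$ distinct members of $\cQ$, and let $z$ be the sum of their vectors $\xi_Q$. Then
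\[4L^2(1-\theta)^2\le\ip{\xi_v}{z}^2\le\norm{\xi_v}^2\norm z^2\le L(2L+4L^2\theta),\]
which is false.

To prove (d), put $r_v=\xi_v-\sum_{Q\ni v}\xi_Q$. Then
\[\ip{r_u}{r_v}=A_{uv}+Y_{uv}-\sum_{Q\ni v}\ip{\xi_u}{\xi_Q}-\sum_{Q\ni u}\ip{\xi_v}{\xi_Q}+\sum_{Q\ni u}\sum_{Q'\ni v}\ip{\xi_Q}{\xi_{Q'}}.\]
By \eqref{eq:ortho} and (a), replacing each of the last three sums by $k_{uv}$ causes a total error of at most $(4L+4L^2)\theta\le L^{-15}$.

It remains to prove (c). Fix an integer $f\ge82$ with $\gamma(f-2)\ge2$, and let $a=2f+2$. Let $U$ be the set of neighbors $u$ of $v$ with $k_{uv}=0$, and suppose that $|U|>L^a$. Choose a uniformly random subset $S\subseteq U$ of size $L^f$. The expected sum of the squares of the off-diagonal entries of $Y[S]$ is at most
\[|U|L^2\left(\frac{L^f}{|U|}\right)^2\le1.\]
Fix an $S$ for which this sum is at most $1$. Then all eigenvalues of $Y[S]$ are at most $L+1$. Since $A[S]+Y[S]$ is PSD, it follows that $|\lam_{\min}(G[S])|\le L+1$.

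As $v$ is complete to $S$, \eqref{eq:mean} gives $\ip{\xi_v}{\xi_S}\ge\frac12$. Hence $\norm{\xi_S}^2\ge1/(4L)$, and by \eqref{eq:mean} once more,
\[\den(S,S)\ge\frac1{4L}-L^{1-f/2}\ge L^{-2}.\]
So $G[S]$ has average degree $d\ge L^{f-2}\ge d_0$, and $|\lam_{\min}(G[S])|\le L^2\le d^\gamma$. By Theorem~\ref{thm:clique}, $S$ contains a clique $K'$ of size at least $L^{40}$. If $K\subseteq K'$ has size $L^8$, then $Q(K)$ contains $K'\cup\{v\}$. So $Q(K)$ is a member of $\cQ$ that contains $v$ and meets $U$, contrary to the definition of $U$.
\end{proof}

\section{Further directions and open problems}\label{sec:open}

If $\hof(G)\le6$, then $h(G)\ge\hof(G)$ by the known cases of Hadwiger's conjecture \cite{RST}, and the same holds for $\sq(G)$. Together with Theorems~\ref{thm:hof} and~\ref{thm:sq}, this leaves only a bounded range of values. Our method does not reach that range.

\begin{question}
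Does every graph with an edge satisfy $h(G)\ge\max\{\hof(G),\sq(G)\}$?
\end{question}

Optimizing the Hoffman bound over non-negative edge weights gives the vector chromatic number \cite{Bilu}, so the following would be a common strengthening of the two inequalities.

\begin{question}
Is $h(G)$ always at least the vector chromatic number of $G$?
\end{question}

Lemma~\ref{lem:recover} relies on the entries of $A$ being $0$ or $1$, so weights would require a different argument.

Finally, the examples in Section~\ref{sec:tight} show that Theorem~\ref{thm:chi} needs an error term, but they do not show that this term must grow with $h(G)$.

\begin{question}
Is $\chi(G)-h(G)$ bounded above by a function of $\lam_{\min}(G)$ alone?
\end{question}

\end{document}
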